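\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\form}{\mathfrak a}
\newcommand{\Eind}{\mathcal E_{\mathrm{ind}}}
\newcommand{\Ex}{E_{\mathrm x}}
\newcommand{\Exc}{E_{\mathrm{xc}}}
\newcommand{\cLO}{c_{\mathrm{LO}}}
\newcommand{\cUEG}{c_{\mathrm{UEG}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\title{The Lieb--Oxford Constant of the Exact Exchange Functional}
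\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ex$ be the high-density limit of the exact exchange-correlation functional in three dimensions. We prove that the optimal constant in $\Ex[\rho]\geq-C\int\rho^{4/3}$ is the full Lieb--Oxford constant $\cLO\geq1.4442$, even for smooth, strictly positive, spin-unpolarized densities with a smooth Kohn--Sham potential. The tight exchange bound built into the SCAN functional, with $C\approx0.867$, therefore fails for $\Ex$. It already fails on an open set of four-electron densities. Our examples have degenerate Kohn--Sham ground states, and the conjecture for single Slater determinants remains open. The proof places an arbitrary classical correlation inside a highly degenerate second eigenspace of a Schr\"odinger operator. We also prove that $\cLO$ can equal the uniform-electron-gas constant only if the structure factor of every stationary jellium ground state of unit density vanishes on $\{|k|<4.41\}$.
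\end{abstract}

\maketitle

\section{Introduction}

\subsection{The exchange problem and previous work}

For functions on $\R^3$, write
\[
 D(f,g):=\iint\frac{f(x)g(y)}{|x-y|}\diff x\diff y,\qquad D(f):=D(f,f),\qquad \Lcal(\rho):=\int\rho^{4/3}.
\]
If $P$ is a symmetric probability on $(\R^3)^N$ with one-body density $\rho_P\in L^1\cap L^{4/3}$, its indirect energy is
\[
 \Eind[P]:=\int\sum_{i<j}\frac1{|x_i-x_j|}\diff P-\frac12D(\rho_P).
\]
The fixed-particle-number and universal Lieb--Oxford constants are
\begin{equation}\label{eq:Lambda}
 \Lambda_N:=\sup_P\frac{-\Eind[P]}{\Lcal(\rho_P)},\qquad \cLO:=\sup_N\Lambda_N.
\end{equation}
They are finite \cite{Lieb79,LO81}, and $\Lambda_1\approx1.091817$. Rosenzweig \cite{Ros26}, using a theorem of Di Marino and Lelotte \cite{DML26}, showed that each $\Lambda_N$ is attained and that $\Lambda_N<\Lambda_{N+1}$. It is conjectured \cite{LP93,RPCP09} that $\cLO$ is the uniform-electron-gas constant
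\begin{equation}\label{eq:UEG}
 \cUEG:=-\lim_{N\to\infty}\frac1N\min\bigl\{\Eind[P]:\rho_P=\mathbf 1_{[0,N^{1/3}]^3}\bigr\};
\end{equation}
the limit exists by \cite{LLS18}. At present one knows that
\begin{equation}\label{eq:known}
 1.4442\leq\cUEG\leq\cLO<1.4508.
\end{equation}
The lower bound is from \cite{CP19,LLS19}, and the upper bound is a recent theorem of P\'alsson \cite{Pal26}.

In density-functional theory, a much smaller constant is imposed on the exchange part of the energy. Consider $n$ fermions with $q\in\{1,2\}$ spin states, and set $T:=-\frac12\sum_i\Delta_i$ and $V:=\sum_{i<j}|x_i-x_j|^{-1}$. For a density $\rho$ of mass $n$ with $\sqrt\rho\in H^1$, Lieb's functional \cite{Lieb83} at coupling $\beta\geq0$ is
\[
 F_\beta[\rho]:=\min\{\Tr(T+\beta V)\Gamma:\ \Gamma\text{ a mixed $n$-fermion state with density }\rho\}.
\]
With $\rho_\lambda(x):=\lambda^3\rho(\lambda x)$, the exact exchange-correlation and exchange functionals are
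\begin{equation}\label{eq:Ex}
 \Exc[\rho]:=F_1[\rho]-F_0[\rho]-\frac12D(\rho),\qquad
 \Ex[\rho]:=\lim_{\lambda\to\infty}\lambda^{-1}\Exc[\rho_\lambda];
\end{equation}
see \cite{Levy91,GP17}. If $\rho$ comes from a nondegenerate noninteracting ground state, then $\Ex[\rho]$ is the usual exchange energy of that Kohn--Sham determinant.

Perdew, Ruzsinszky, Sun, and Burke \cite{PRSB14} conjectured that a single spatial orbital is extremal for exchange. For fully polarized ($q=1$) and unpolarized ($q=2$) densities, this is the \emph{tight exchange bound}
\begin{equation}\label{eq:tight}
 \Ex[\rho]\geq-q^{-1/3}\Lambda_1\,\Lcal(\rho).
\end{equation}
It is one of the constraints that define SCAN \cite{SCAN}; see also \cite{PS22,Seven}. The rigorous work on \eqref{eq:tight} concerns the exchange energy of Slater determinants. Lewin, Lieb, and Seiringer \cite{LLS22} proved the determinantal inequality with $1.2490$ in place of $\Lambda_1$. Li \cite{Li26} recently reached $1.091840$ by a computer-assisted argument, and obtained $\Lambda_1$ itself for two electrons.

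These theorems do not cover all densities, because the minimizers of $F_0[\rho]$ need not be determinants \cite{Levy82,Lieb83}. We determine the optimal constant for the functional \eqref{eq:Ex} on its whole domain.

\subsection{Main result}

Call $\rho$ a \emph{regular Kohn--Sham density} if it is smooth, strictly positive, and the density of a pure ground state of $T+\sum_iv(x_i)$ for some real $v\in C_c^\infty(\R^3)$. When $q=2$, we require this ground state to be a spin singlet.

\begin{theorem}[Main theorem]\label{thm:main}
Let $q\in\{1,2\}$, let $N\geq1$ be a multiple of $q$, and let $\delta>0$. There exist a regular Kohn--Sham density $\rho_*$ of mass $N+q$ and $\eta>0$ such that
\begin{equation}\label{eq:main}
 \Ex[\rho]<-(\Lambda_N-\delta)\Lcal(\rho)
\end{equation}
for every $\rho=(1+h)\rho_*$ with $\norm h_{W^{1,\infty}}<\eta$ and $\int h\rho_*=0$. Consequently,
\begin{equation}\label{eq:sharp}
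 \sup_\rho\frac{-\Ex[\rho]}{\Lcal(\rho)}=\cLO,
\end{equation}
whether the supremum runs over all densities or only over regular Kohn--Sham densities.
\end{theorem}

Since $\Lambda_2>\Lambda_1$, the bound \eqref{eq:tight} fails on an open set of densities of four unpolarized electrons, and on an open set of densities of three polarized electrons. The identity \eqref{eq:sharp} also holds if $F_\beta$ is defined with pure states only.

The theorem says nothing against the conjecture for Slater determinants, which we do not settle. Nor do we compute $\cLO$. Our second result shows that its conjectured identification with $\cUEG$ contains a rigidity statement of the kind expected from Wigner crystallization. Stationary jellium ground states and their structure factors are defined in Section~\ref{sec:gap}.

\begin{theorem}[Spectral gap]\label{thm:gap}
Either $\cLO>\cUEG$, or stationary jellium ground states of unit density exist and the structure factor of each of them vanishes on $\{|k|<k_*\}$, where
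\[
 k_*:=(9\pi/\cLO)^{1/2}>4.41.
\]
\end{theorem}

For comparison, the first Bragg peaks of the body-centered-cubic lattice lie at $|k|\approx7.05$.

\subsection{Method of proof and relation to previous work}

Theorem~\ref{thm:main} is proved in three steps.

First, we approximate a nearly optimal plan in \eqref{eq:Lambda} by one whose particles occupy distinct members of a family of $M$ disjoint cubes. Such a plan is the position law of a wave function built from one orbital per cube.

Second, we make approximations of these orbitals exactly degenerate. The lowest eigenvalue of $-\Delta+v$ is always simple, so we use the second one. We send the lowest orbital to a very large additional cube, where its $q$ electrons hardly affect the quotient. To construct $v$, we prescribe its ground state: the cubes are joined in pairs by disjoint tubes, whose weights are tuned by Brouwer's theorem. This adapts Colin de Verdi\`ere's use of complete graphs to produce eigenvalues of high multiplicity \cite{CdV86}. Here the metric must remain flat, and the eigenfunctions must be controlled in $L^2\cap L^{8/3}$. The diffuse extra particles are a device of Lieb and Oxford \cite{LO81}.

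Third, we show that the inequality survives perturbations of the density. This step uses only one-body density matrices and needs no potential for the perturbed density.

It is well understood that degeneracy produces static correlation \cite{CMY08}. For lattice systems, Ullrich and Kohn \cite{UK02} observed that degeneracy, though exceptional among potentials, is not exceptional among densities. To our knowledge, what is new is that in the continuum the exchange term can carry the entire strictly correlated energy, and does so stably.

For Theorem~\ref{thm:gap}, we apply the Lieb--Oxford inequality conditionally on a weak, blurred observation of a ground state. The conditional density is not uniform, and at long wavelengths its Hartree energy exceeds its local cost. The construction is related to the floating crystals of \cite{LLS19}. Point processes with a gap in the structure factor are called \emph{stealthy} \cite{TZS15}.

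\subsection{Organization of the paper}

Section~\ref{sec:setup} treats the high-density limit and the correlated trial states. Section~\ref{sec:shell} constructs the degenerate eigenspace, with one continuity lemma deferred to Appendix~\ref{app}. Section~\ref{sec:stable} proves stability in the density, and Section~\ref{sec:gap} proves Theorem~\ref{thm:gap}. Section~\ref{sec:end} completes the proof of Theorem~\ref{thm:main} and discusses its consequences.

\subsection{Statement on AI use}

This manuscript was written by an AI system. The proofs given here use no computer calculation.

\section{The exchange problem}\label{sec:setup}

\subsection{The high-density limit}

For a fermionic state $\Gamma$ with density $\rho$, let $\Eind[\Gamma]:=\Tr V\Gamma-\frac12D(\rho)$. This is the indirect energy of its position law. Hardy's inequality gives
\begin{equation}\label{eq:Hardy}
 \Tr V\Gamma\leq C_n(\Tr T\Gamma)^{1/2}.
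\end{equation}
We also use the Hardy--Littlewood--Sobolev inequality, by which $D$ is continuous on $L^{6/5}\times L^{6/5}$, and the inclusion $L^1\cap L^{4/3}\subset L^{6/5}$.

\begin{lemma}[High-density limit]\label{lem:limit}
The function $\lambda\mapsto\lambda^{-1}\Exc[\rho_\lambda]$ is nondecreasing, and
\begin{equation}\label{eq:limit}
 -\Lambda_n\Lcal(\rho)\leq\Ex[\rho]=\min\{\Eind[\Gamma]:\Gamma\text{ attains }F_0[\rho]\}.
\end{equation}
\end{lemma}

\begin{proof}
With $\beta=1/\lambda$, scaling gives
\[
 \lambda^{-1}\Exc[\rho_\lambda]=\frac{F_\beta[\rho]-F_0[\rho]}\beta-\frac12D(\rho).
\]
Monotonicity follows from the concavity of $\beta\mapsto F_\beta[\rho]$. The first inequality in \eqref{eq:limit} follows from \eqref{eq:Lambda}. If $\Gamma$ attains $F_0[\rho]$, then $F_\beta[\rho]\leq F_0[\rho]+\beta\Tr V\Gamma$, so $\Ex[\rho]\leq\Eind[\Gamma]$.

Conversely, minimizers $\Gamma_\beta$ of $F_\beta[\rho]$ satisfy $\Tr T\Gamma_\beta\to F_0[\rho]$ as $\beta\downarrow0$, and $\Eind[\Gamma_\beta]\leq\Ex[\rho]$. States of fixed density and bounded kinetic energy form a trace-norm compact set, on which both energies are lower semicontinuous \cite[Section~4]{Lieb83}. Any limit point therefore gives equality.
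\end{proof}

\subsection{Plans supported on cubes}

Given open cubes $Q_i$ with pairwise disjoint closures, set $u_i:=|Q_i|^{-1/2}\mathbf 1_{Q_i}$.

\begin{lemma}[Discretization]\label{lem:cubes}
For every $\delta>0$, there exist such cubes $Q_1,\ldots,Q_M$ and a probability $(p_I)$ on the $N$-element subsets $I\subset\{1,\ldots,M\}$ for which
\[
 P^\square:=\sum_Ip_I\Sym\bigotimes_{i\in I}u_i^2
\]
satisfies $\Eind[P^\square]<-(\Lambda_N-\delta)\Lcal(\rho_{P^\square})$.
\end{lemma}

\begin{proof}
Start from a plan satisfying this strict inequality. Its pair cost is finite, so its particles are almost surely distinct. Condition it on the event that $|x_i|\leq R$ and $|x_i-x_j|\geq1/R$ for all $i\neq j$. As $R\to\infty$, the pair cost converges, and the density converges in $L^1\cap L^{4/3}$. Fix $R$ so that the conditioned plan, with density $\rho$, still satisfies the strict inequality.

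Now take a cubic grid of small mesh $\ell$. Replace each particle, independently, by a uniform point in the cube of side $(1-\ell)\ell$ concentric with its grid cell. The particles lie in distinct cells, so the new plan has the required form. As $\ell\to0$, its pair cost converges by uniform continuity of the interaction away from the diagonal. If $\bar\rho_\ell$ denotes the cellwise average of $\rho$, the new density differs from $\bar\rho_\ell$ by at most $C\ell^{1/r}\norm\rho_r$ in $L^r$, for $r=1$ and $r=4/3$. Since $\bar\rho_\ell\to\rho$ in both spaces, any sufficiently small $\ell$ will do.
\end{proof}

\subsection{Correlated states in an open shell}

Fix the data of Lemma~\ref{lem:cubes}. Let $\phi=(\phi_0,\ldots,\phi_M)$ be a real orthonormal family, and let $a_{i\sigma}^*$ create a fermion of spin $\sigma$ in $\phi_i$. For $I=\{i_1<\cdots<i_N\}$ and $q=1$, put $A_0^*:=a_0^*$ and $A_I^*:=a_{i_1}^*\cdots a_{i_N}^*$. For $q=2$, put
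\[
 A_0^*:=a_{0\uparrow}^*a_{0\downarrow}^*,\qquad
 A_I^*:=\prod_{r=1}^{N/2}\frac{a_{i_{2r-1}\uparrow}^*a_{i_{2r}\downarrow}^*-a_{i_{2r-1}\downarrow}^*a_{i_{2r}\uparrow}^*}{\sqrt2}.
\]
Define
\begin{equation}\label{eq:Psi}
 \Psi_\phi:=\sum_I\sqrt{p_I}\,A_0^*A_I^*|0\rangle.
\end{equation}
The vectors $A_0^*A_I^*|0\rangle$ are orthonormal. Thus $\Psi_\phi$ is a real normalized state of $N+q$ fermions, and it is a singlet if $q=2$.

\begin{lemma}[Trial states]\label{lem:trial}
There exist a further cube $Q_0$, with closure disjoint from the others, and $\eta_0>0$ such that
\begin{equation}\label{eq:trial}
 \Eind[\Psi_\phi]<-(\Lambda_N-\delta)\Lcal(\rho_{\Psi_\phi})
\end{equation}
whenever $\norm{\phi_i-u_i}_{L^2\cap L^{8/3}}<\eta_0$ for $0\leq i\leq M$.
\end{lemma}

\begin{proof}
Let $Q_0$ have side $R$, and first take $\phi=u$. The terms of \eqref{eq:Psi} then have disjoint supports in configuration space. Hence the position law consists of a sample of $P^\square$ and $q$ independent uniform points of $Q_0$. Therefore
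\[
 \Eind[\Psi_u]=\Eind[P^\square]-\frac q2D(u_0^2),\qquad
 \Lcal(\rho_{\Psi_u})=\Lcal(\rho_{P^\square})+\frac{q^{4/3}}R,
\]
and \eqref{eq:trial} holds at $\phi=u$ once $R$ is large.

For general $\phi$, the density is a linear combination of the products $\phi_i\phi_j$, and $\langle\Psi_\phi,V\Psi_\phi\rangle$ is a linear combination of the numbers $D(\phi_i\phi_j,\phi_k\phi_l)$. The coefficients do not depend on $\phi$. Both sides of \eqref{eq:trial} are thus continuous in $\phi$ for the $L^2\cap L^{8/3}$ norm.
\end{proof}

\section{A degenerate shell with prescribed orbitals}\label{sec:shell}

The next proposition turns $\Psi_\phi$ into a noninteracting ground state. Its last assertion will be needed in Section~\ref{sec:stable}.

\begin{proposition}[Degenerate shell]\label{prop:shell}
Let $Q_0,\ldots,Q_M\subset\R^3$ be open cubes with disjoint closures, and let $\eta_0>0$. There exist $v\in C_c^\infty(\R^3)$, $\eps\in(0,1)$, and real orthonormal functions $\phi_0>0,\phi_1,\ldots,\phi_M$ such that:
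\begin{enumerate}[label=\textup{(\roman*)}]
\item $(-\Delta+v)\phi_0=-\phi_0$ and $(-\Delta+v)\phi_i=(-1+\eps)\phi_i$ for $1\leq i\leq M$;
\item on the orthogonal complement of these functions, the spectrum of $-\Delta+v$ lies strictly above $-1+\eps$;
\item $\norm{\phi_i-u_i}_{L^2\cap L^{8/3}}<\eta_0$ for $0\leq i\leq M$;
\item the products $\phi_i\phi_j$, $0\leq i\leq j\leq M$, are linearly independent.
\end{enumerate}
\end{proposition}

\subsection{Weights and tubes}

Fix a smooth $g>0$ with $g(x)=e^{-2|x|}|x|^{-2}$ for $|x|\geq1$, so that $\Delta\sqrt g=\sqrt g$ there. Let
\[
 \Hcal:=L^2(g\diff x),\qquad \Vcal:=\{f\in\Hcal:\nabla f\in\Hcal\}.
\]
Since $\nabla\log g$ is bounded, $f\mapsto\sqrt gf$ is an isomorphism from $\Vcal$ onto $H^1(\R^3)$. For a weight $\omega$ bounded above and below by positive multiples of $g$, let $H_\omega$ be the self-adjoint operator on $L^2(\omega\diff x)$ associated with
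\[
 \form(f,f'):=\int\omega\,\nabla f\cdot\nabla f',\qquad f,f'\in\Vcal.
\]
We write $\form(f):=\form(f,f)$ and $\norm f_\omega^2:=\int\omega f^2$. The kernel of $H_\omega$ consists of the constants. If $\omega$ is smooth and is a multiple of $g$ outside a ball, integration by parts gives
\begin{equation}\label{eq:GSR}
 \sqrt\omega\,H_\omega\,\omega^{-1/2}=-\Delta+v+1,\qquad v:=\frac{\Delta\sqrt\omega}{\sqrt\omega}-1\in C_c^\infty(\R^3).
\end{equation}
In particular, $H_g$ has essential spectrum $[1,\infty)$, so its eigenvalue $0$ is isolated. This implies
\begin{equation}\label{eq:Poincare-g}
 \int gf^2\leq C\Bigl(\int g|\nabla f|^2+\int_{Q_0}f^2\Bigr),\qquad f\in\Vcal.
\end{equation}

For each pair $0\leq i<j\leq M$, join a face of $Q_i$ to a face of $Q_j$ by a smooth simple arc outside the cubes. Each arc should end at interior points of the faces and be straight and perpendicular to them near its ends. In three dimensions, general position allows the arcs to be pairwise disjoint. Prolong each arc slightly into its two cubes, and thicken it to a thin open tube $T_{ij}$. The tubes are connected Lipschitz domains with disjoint closures, $T_{ij}$ meets only the cubes $Q_i$ and $Q_j$, and
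\[
 U:=\bigcup_iQ_i\cup\bigcup_{i<j}T_{ij}
\]
is a bounded Lipschitz domain. Let $\chi_{ij}$ be the minimizer in
\[
 \kappa_{ij}:=\min\Bigl\{\int_{T_{ij}}|\nabla f|^2:\ f\in H^1(T_{ij}),\ f=1\text{ on }T_{ij}\cap Q_i,\ f=0\text{ on }T_{ij}\cap Q_j\Bigr\}>0.
\]

Define $\chi_0,\ldots,\chi_M\in H^1(U)$ as follows. On $Q_j$, set $\chi_i=\delta_{ij}$. On $T_{ij}$, set $\chi_i=\chi_{ij}$ and $\chi_j=1-\chi_{ij}$, and let the other functions vanish. Extend $\chi_1,\ldots,\chi_M$ to compactly supported functions in $H^1(\R^3)$, and extend $\chi_0$ so that
\begin{equation}\label{eq:partition}
 \sum_{i=0}^M\chi_i=1\quad\text{on }\R^3.
\end{equation}

The products $\chi_i\chi_j$, $i\leq j$, are linearly independent in $L^1(U)$. Indeed, restricting a linear relation to the cubes removes its diagonal coefficients. What remains on $T_{ij}$ is a multiple of $\chi_{ij}(1-\chi_{ij})$. This function is nonzero, since a nonconstant $H^1$ function on a connected open set cannot take only the values $0$ and $1$.

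Fix numbers $m_0,\ldots,m_M>0$ with sum one, and set
\[
 \Bcal:=\prod_{i<j}\bigl[\tfrac12m_im_j,\tfrac32m_im_j\bigr].
\]
For $\eps\in(0,1)$, $b\in\Bcal$, and $\vartheta\in[0,1]$, define
\begin{equation}\label{eq:weight}
 \omega:=J_\vartheta*\Bigl(\sum_im_iu_i^2+\eps\sum_{i<j}\frac{b_{ij}}{\kappa_{ij}}\mathbf 1_{T_{ij}}\Bigr)+\eps^2g.
\end{equation}
Here $J_\vartheta$ is a standard nonnegative mollifier of radius $\vartheta$, and $J_0$ is the Dirac mass.

\subsection{The low spectrum}

In this subsection, constants may depend on the geometry and on the $m_i$, but not on $\eps$ or $b$.

\begin{lemma}[Reduction to a graph]\label{lem:graph}
Let $\vartheta=0$. For small $\eps$, the spectrum of $H_\omega$ consists of $M+1$ eigenvalues in $[0,C\eps]$, counted with multiplicity, and a part contained in $[c,\infty)$, where $c>0$. Let $\Pi$ be the spectral projection for the former, and put $f_i:=\Pi\chi_i$. As $\eps\to0$, uniformly in $b\in\Bcal$,
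\begin{gather}
 \eps^{-1}\form(f_i,f_j)+b_{ij}\longrightarrow0\qquad(i<j),\label{eq:A-limit}\\
 \sqrt\omega f_i\longrightarrow\sqrt{m_i}\,u_i\ \text{ in }L^2\cap L^{8/3},\qquad
 f_i\longrightarrow\chi_i\ \text{ in }L^2(U).\label{eq:f-limit}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the gap.}
Suppose $f\in\Vcal$ has mean zero on every cube. Poincar\'e's inequality gives $\int_{Q_i}f^2\leq C\form(f)$. On each tube,
\[
 \int_{T_{ij}}f^2\leq C\Bigl(\int_{T_{ij}}|\nabla f|^2+\int_{Q_i}f^2\Bigr).
\]
Multiplying this by $\eps$ and \eqref{eq:Poincare-g} by $\eps^2$, we obtain $c\norm f_\omega^2\leq\form(f)$. Hence the spectral subspace of $[0,c)$ has dimension at most $M+1$. On the other hand, $\form(\chi_i)\leq C\eps$, and the Gram matrix of the $\chi_i$ in $L^2(\omega\diff x)$ tends to $\operatorname{diag}(m_i)$. The min--max principle proves the first assertion.

\smallskip\noindent\emph{Step 2: the energy matrix.}
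Put $r_i:=\chi_i-f_i$. By the spectral theorem,
\begin{equation}\label{eq:r}
 c\norm{r_i}_\omega^2\leq\form(r_i)=\form(\chi_i,r_i)\leq\form(\chi_i)\leq C\eps.
\end{equation}
We claim that $\form(r_i)=o(\eps)$. Since $\nabla\chi_i=0$ on the cubes,
\[
 \eps^{-1}\form(\chi_i,r_i)=\sum_{k<l}\frac{b_{kl}}{\kappa_{kl}}\int_{T_{kl}}\nabla\chi_i\cdot\nabla r_i+\eps\int g\,\nabla\chi_i\cdot\nabla r_i.
\]
The last term is at most $C\form(r_i)^{1/2}=O(\sqrt\eps)$. For the others, take any sequence of parameters with $\eps\to0$. By \eqref{eq:r}, $r_i$ is bounded in $H^1(T_{kl})$ and tends to zero in $L^2$ on each cube. Every weak limit in $H^1(T_{kl})$ therefore vanishes on $T_{kl}\cap(Q_k\cup Q_l)$. Its gradient is orthogonal to $\nabla\chi_{kl}$, by the Euler--Lagrange equation for $\kappa_{kl}$. This proves the claim, uniformly in $b$.

For $i<j$, the only tube on which both $\chi_i$ and $\chi_j$ are nonzero is $T_{ij}$. Consequently,
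\[
 \form(f_i,f_j)=\form(\chi_i,\chi_j)-\form(r_i,r_j)=-\eps b_{ij}+o(\eps),
\]
which is \eqref{eq:A-limit}.

\smallskip\noindent\emph{Step 3: the eigenfunctions.}
We now know that $\norm{r_i}_\omega^2=o(\eps)$. Since $\omega\geq c\eps$ on $U$, it follows that $r_i\to0$ in $L^2(U)$. Moreover, $|\sqrt\omega-\sum_j\sqrt{m_j}u_j|\leq C\sqrt{\eps g}$, and hence $\sqrt\omega f_i\to\sqrt{m_i}u_i$ in $L^2$. Finally,
\[
 \sqrt\omega\leq C\sum_j\mathbf 1_{Q_j}+C\sqrt\eps\sum_{k<l}\mathbf 1_{T_{kl}}+\eps\sqrt g.
\]
Sobolev's inequality on each cube, on each tube, and on $\R^3$ gives
\[
 \norm{\sqrt\omega f_i}_6^2\leq C\bigl(\form(f_i)+\norm{f_i}_\omega^2\bigr)\leq C.
\]
Interpolation yields convergence in $L^{8/3}$.
\end{proof}

\subsection{Exact degeneracy}

\begin{proof}[Proof of Proposition~\ref{prop:shell}]
Choose $m_0$ so close to one that the Gram--Schmidt orthonormalization of
\begin{equation}\label{eq:GS}
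 \Bigl(\sum_{i=0}^M\sqrt{m_i}\,u_i,\ \sqrt{m_1}\,u_1,\ \ldots,\ \sqrt{m_M}\,u_M\Bigr)
\end{equation}
is within $\eta_0/2$ of $(u_0,\ldots,u_M)$ in $L^2\cap L^{8/3}$. Next choose $\eps$ small, and then $\vartheta>0$ small depending on $\eps$. By Lemma~\ref{lem:continuity}, the lowest $M+1$ eigenvalues of $H_\omega$ remain separated from the rest of the spectrum for all $b\in\Bcal$. The same lemma shows that $f_i=\Pi\chi_i$ depends continuously on $b$, and that the errors in \eqref{eq:A-limit} and \eqref{eq:f-limit} can be made arbitrarily small, uniformly in $b$.

Consider the symmetric matrices
\[
 A_{ij}(b):=\eps^{-1}\form(f_i,f_j),\qquad
 G_{ij}(b):=\int\omega f_if_j-\frac{\int\omega f_i\int\omega f_j}{\int\omega}.
\]
For $i<j$, the entry $A_{ij}(b)$ is close to $-b_{ij}$, and $G_{ij}(b)$ is close to $-m_im_j$. Hence the continuous map
\[
 b\longmapsto\bigl(b_{ij}+A_{ij}(b)-G_{ij}(b)\bigr)_{i<j}
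\]
sends $\Bcal$ into a small neighborhood of its center. By Brouwer's theorem it has a fixed point, at which the off-diagonal entries of $A$ and $G$ agree.

By \eqref{eq:partition}, $\sum_if_i=\Pi1=1$. The rows of both matrices therefore sum to zero, so $A=G$. Thus $\form(f)=\eps\norm f_\omega^2$ for every $f$ in the range of $\Pi$ with $\int\omega f=0$. In other words, the lowest eigenvalues of $H_\omega$ are $0$, which is simple, and $\eps$, with multiplicity $M$.

Define $v$ by \eqref{eq:GSR}, and let $(\phi_0,\ldots,\phi_M)$ be the Gram--Schmidt orthonormalization of $(\sqrt\omega,\sqrt\omega f_1,\ldots,\sqrt\omega f_M)$. Then (i) and (ii) hold. The latter family is as close as we wish to \eqref{eq:GS}, which gives (iii). The products $f_if_j$ are close to $\chi_i\chi_j$ in $L^1(U)$, and linear independence is an open condition. It is preserved under multiplication by $\omega$ and under a change of basis, which gives (iv).
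\end{proof}

\section{Stability under perturbations of the density}\label{sec:stable}

A perturbation of $v$ will generally split the degenerate eigenvalue. A perturbation of the density, however, cannot remove fractional occupation numbers, and these are all that the correlated state requires.

We use Coleman's theorem \cite{Col63}: every operator $0\leq\gamma\leq1$ of integer trace $n$ on $L^2(\R^3;\mathbb C^q)$ is the one-body density matrix of a mixed $n$-fermion state. In particular,
\begin{equation}\label{eq:F0}
 F_0[\rho]=\min\bigl\{\tfrac12\Tr(-\Delta)\gamma:\ 0\leq\gamma\leq1,\ \rho_\gamma=\rho\bigr\}.
\end{equation}

\begin{proposition}[Upper semicontinuity]\label{prop:stable}
Let $\phi$ be as in Proposition~\ref{prop:shell}, let $\Psi:=\Psi_\phi$, and let $\rho_*$ be its density. Then $\rho_*$ is a regular Kohn--Sham density and $\Psi$ attains $F_0[\rho_*]$. If $\rho_j=(1+h_j)\rho_*$ with $\int h_j\rho_*=0$ and $\norm{h_j}_{W^{1,\infty}}\to0$, then
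\[
 \limsup_{j\to\infty}\Ex[\rho_j]\leq\Eind[\Psi].
\]
\end{proposition}

\begin{proof}
Each term of \eqref{eq:Psi} fills the lowest level of $\frac12(-\Delta+v)$ and places the other $N$ particles in the second level. Hence $\Psi$ is a noninteracting ground state in the potential $v/2$. All states of density $\rho_*$ have the same potential energy, so $\Psi$ attains $F_0[\rho_*]$. The density is smooth, and $\rho_*\geq q\phi_0^2>0$. Let $\gamma$ be the one-body density matrix of $\Psi$. It is real, spin independent, and of finite rank.

For the last assertion, we may pass to a subsequence realizing the upper limit. By Lemma~\ref{lem:limit}, we may also assume $h_j\neq0$.

\smallskip\noindent\emph{Step 1: convergence of the minimizers.}
Set $t_j:=2\norm{h_j}_{W^{1,\infty}}$ and $\sigma_j:=(1+h_j/t_j)\rho_*$. Then
\[
 \rho_j=(1-t_j)\rho_*+t_j\sigma_j,
\]
and $\sqrt{\sigma_j}$ is bounded in $H^1$. The functional $F_0$ is convex, and $F_0[\sigma]\leq C_n\norm{\nabla\sqrt\sigma}_2^2$ by \cite[Theorem~1.2]{Lieb83}. Therefore
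\begin{equation}\label{eq:usc}
 \limsup_jF_0[\rho_j]\leq F_0[\rho_*].
\end{equation}

Let $\gamma_j$ attain \eqref{eq:F0} for $\rho_j$. After averaging over complex conjugation and spin rotations, we may take it real and spin independent. Along a subsequence, $\gamma_j$ converges weak-$*$ in the trace class to some $\gamma_\infty$. The kinetic energies are bounded, so the densities converge locally by Rellich's theorem, and $\gamma_\infty$ has density $\rho_*$. Since no trace is lost, the convergence holds in trace norm.

By \eqref{eq:usc} and lower semicontinuity, $\gamma_\infty$ attains \eqref{eq:F0} for $\rho_*$. It therefore minimizes $\Tr(-\Delta+v)\gamma'$ among all $0\leq\gamma'\leq1$ of trace $N+q$. By parts (i) and (ii) of Proposition~\ref{prop:shell}, its spatial part has the form
\[
 |\phi_0\rangle\langle\phi_0|+\sum_{k,l=1}^Mc_{kl}|\phi_k\rangle\langle\phi_l|
\]
with a real symmetric matrix $(c_{kl})$. The same is true of $\gamma$. By part (iv), the density determines this matrix. Hence $\gamma_\infty=\gamma$.

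\smallskip\noindent\emph{Step 2: a correlated state with density matrix $\gamma_j$.}
Write $\gamma_j=\sum_k\theta_k^{(j)}|\psi_k^{(j)}\rangle\langle\psi_k^{(j)}|$ with nonincreasing eigenvalues. These converge, uniformly in $k$, to the eigenvalues $\theta_k$ of $\gamma$. Let $r$ be the rank of $\gamma$. For $k\leq r$, the functions $\psi_k^{(j)}$ are bounded in $H^1$. Along a subsequence they converge in $L^2$, and thus also in $L^{8/3}$, to an orthonormal eigenbasis $\psi_1,\ldots,\psi_r$ of the range of $\gamma$.

Expand $\Psi$ in Slater determinants of the $\psi_k$, and replace each $\psi_k$ by $\psi_k^{(j)}$. The resulting state $\Psi_j$ has one-body density matrix
\[
 \widetilde\gamma_j=\sum_{k\leq r}\theta_k|\psi_k^{(j)}\rangle\langle\psi_k^{(j)}|.
\]
As in Lemma~\ref{lem:trial}, $\langle\Psi_j,V\Psi_j\rangle\to\langle\Psi,V\Psi\rangle$.

Fix $t\in(0,1)$. For large $j$,
\begin{equation}\label{eq:occupations}
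 0\leq\theta_k^{(j)}-(1-t)\theta_k\leq t\qquad\text{for all }k.
\end{equation}
For the finitely many $k$ with $0<\theta_k<1$, this holds because the middle term tends to $t\theta_k\in(0,t)$. For $\theta_k\in\{0,1\}$, it follows from uniform convergence and $0\leq\theta_k^{(j)}\leq1$.

By \eqref{eq:occupations} and Coleman's theorem, $t^{-1}(\gamma_j-(1-t)\widetilde\gamma_j)$ is the one-body density matrix of a state $\Gamma_j'$ of $N+q$ fermions. Its kinetic energy is at most $F_0[\rho_j]/t$. The state
\[
 \Gamma_j:=(1-t)|\Psi_j\rangle\langle\Psi_j|+t\Gamma_j'
\]
has one-body density matrix exactly $\gamma_j$, so it attains $F_0[\rho_j]$. Lemma~\ref{lem:limit} and \eqref{eq:Hardy} give
\[
 \limsup_j\Ex[\rho_j]\leq(1-t)\langle\Psi,V\Psi\rangle+C\sqrt t-\frac12D(\rho_*).
\]
Let $t\downarrow0$.
\end{proof}

\section{The uniform-electron-gas conjecture and a spectral gap}\label{sec:gap}

This section is independent of the preceding construction. We use the convention $\widehat f(k)=\int f(x)e^{-ik\cdot x}\diff x$ and write $w(x):=1/|x|$.

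\subsection{Stationary jellium states}

A \emph{stationary state} is a translation-invariant point process $\mu=\sum_i\delta_{x_i}$ on $\R^3$ with intensity one and locally finite second moments. Its pair measure $\alpha$ is defined by
\[
 \E\sum_{i\neq j}\Phi(x_i,x_j)=\iint\Phi(x,x+z)\diff x\diff\alpha(z).
\]
Its \emph{structure factor} $S$ is the Fourier transform of $\delta_0+\alpha-\mathrm dz$. Both $\alpha$ and $S$ are nonnegative, translation-bounded measures \cite[Chapter~8]{DVJ}.

We define the energy by Ewald summation. For $\tau>0$, put $w_\tau(x):=\operatorname{erfc}(\tau|x|)/|x|$ and
\[
 e_\tau(\mu):=\frac12\int w_\tau\diff\alpha-\frac12\int w_\tau\diff z-\frac\tau{\sqrt\pi}.
\]
For $\tau'<\tau$, the difference $w_{\tau'}-w_\tau$ is a Schwartz function with value $2(\tau-\tau')/\sqrt\pi$ at the origin. Hence
\[
 e_{\tau'}(\mu)=e_\tau(\mu)+\frac1{2(2\pi)^3}\int\frac{4\pi}{|k|^2}\bigl(e^{-|k|^2/4\tau^2}-e^{-|k|^2/4\tau'^2}\bigr)\diff S\geq e_\tau(\mu).
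\]
The \emph{jellium energy} is the increasing limit
\begin{equation}\label{eq:Ewald}
 e(\mu):=\lim_{\tau\downarrow0}e_\tau(\mu)=e_1(\mu)+\frac1{2(2\pi)^3}\int\frac{4\pi}{|k|^2}e^{-|k|^2/4}\diff S\in(-\infty,\infty].
\end{equation}
A \emph{stationary jellium ground state} is a minimizer of $e$.

\begin{lemma}[A low-energy state]\label{lem:exists}
There exists a stationary state with $e(\mu)\leq-\cUEG$.
\end{lemma}

\begin{proof}
Tile space by cubes of volume $N$. Place an independent copy of a minimizer from \eqref{eq:UEG} in each cube, and shift the whole configuration uniformly over one cube. For the resulting stationary state $\mu_N$, the measure $\alpha_N-\mathrm dz$ has compact support, and
\[
 e(\mu_N)=\frac12\int w\,(\mathrm d\alpha_N-\mathrm dz)\longrightarrow-\cUEG.
\]
Since $e_1\leq e$, the integrals $\int w_1\diff\alpha_N$ are bounded, and so are the local second moments. A subsequence therefore converges in law to a stationary state $\mu$, whose intensity is one by uniform integrability.

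If $0\leq\zeta\in C_c(\R^3)$ has integral one, then
\[
 \int w_\tau\diff\alpha=\E\sum_{i\neq j}\zeta(x_i)w_\tau(x_i-x_j).
\]
The sum is nonnegative and lower semicontinuous for vague convergence of configurations. Thus $e_\tau(\mu)\leq\liminf_Ne_\tau(\mu_N)\leq-\cUEG$ for every $\tau$.
\end{proof}

\subsection{Conditioning on a blurred observation}

Any random finite configuration with intensity $\rho\in L^1\cap L^{4/3}$ satisfies the grand-canonical inequality
\begin{equation}\label{eq:GC}
 \frac12D(\rho)\leq\E\sum_{i<j}w(x_i-x_j)+\cLO\Lcal(\rho).
\end{equation}
This is known \cite{LLS18,Ros26}, and we recall the reason. If there are at most $n$ points, complete the configuration to $n$ points with independent uniform points of a ball of radius $R$. As $R\to\infty$, the added pair cost and the $L^{4/3}$ norm of the added density tend to zero. In general, replace configurations with more than $n$ points by the empty one and use monotone convergence.

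\begin{proposition}[Conditional inequality]\label{prop:conditional}
Let $\mu$ be a stationary state of finite energy, let $\nu$ be a Schwartz probability density, and let $0\leq t<1$. Then
\begin{equation}\label{eq:conditional}
 e(\mu)+\cLO\geq\frac{t^2}{2(2\pi)^3}\int\Bigl(\frac{4\pi}{|k|^2}-\frac{4\cLO}{9(1-t)^{2/3}}\Bigr)|\widehat\nu(k)|^2\diff S(k).
\end{equation}
\end{proposition}

\begin{proof}
The stationary field $Z:=\mu*\nu-1\geq-1$ has mean zero and spectral measure $(2\pi)^{-3}|\widehat\nu|^2S$. Given $\mu$, define a configuration $\mu'$ as follows. With probability $t$, translate $\mu$ by a random vector of law $\nu$. With probability $1-t$, take an independent copy of the process. Then $\mu'$ has the same law as $\mu$, while its conditional intensity given $\mu$ is $1+tZ$.

Choose a nonzero $\xi\in C_c^\infty(\R^3)$ with $0\leq\xi\leq1$, and put $\xi_R:=\xi(\cdot/R)$. Keep each point $x$ of $\mu'$ independently with probability $\xi_R(x)$. Apply \eqref{eq:GC} conditionally on $\mu$, with $\rho=\xi_R(1+tZ)$. Then take expectations and divide by $\int\xi_R^2$. With
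\[
 K_R(z):=\frac{\int\xi_R(x)\xi_R(x+z)\diff x}{\int\xi_R^2},
\]
the result is
\begin{equation}\label{eq:window}
 \frac{t^2}{2(2\pi)^3}\int\widehat{wK_R}\,|\widehat\nu|^2\diff S
 \leq\frac12\int wK_R\,(\mathrm d\alpha-\mathrm dz)+\cLO\frac{\int\xi^{4/3}}{\int\xi^2}\,\E(1+tZ(0))^{4/3}.
\end{equation}

As $R\to\infty$, the functions $(2\pi)^{-3}\widehat K_R$ form a nonnegative Schwartz approximate identity. By Fatou's lemma, the lower limit of the left side is at least its value with $4\pi/|k|^2$ in place of $\widehat{wK_R}$.

We claim that the first term on the right tends to $e(\mu)$. Write $w=w_1+y$, where $\widehat y(k)=4\pi|k|^{-2}e^{-|k|^2/4}$ and $y(0)=2/\sqrt\pi$. The contribution of $w_1$ converges by dominated convergence. The contribution of $y$ is
\[
 \frac1{2(2\pi)^6}\int\widehat y*\widehat K_R\diff S-\frac1{\sqrt\pi}.
\]
For $R\geq1$,
\begin{equation}\label{eq:dominate}
 (\widehat y*\widehat K_R)(k)=\int\widehat y(k-k')\widehat K_R(k')\diff k'\leq C|k|^{-2}(1+|k|)^{-2}.
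\end{equation}
To see this, bound $\widehat y$ by its supremum on the region $|k-k'|\geq|k|/2$. On the complement, $\widehat K_R(k')\leq C\min\{|k|^{-3},|k|^{-4}\}$, and the integral of $\widehat y$ is at most $C\min\{|k|,1\}$. The right side of \eqref{eq:dominate} is $S$-integrable, because $e(\mu)<\infty$ and $S$ is translation bounded. Dominated convergence and \eqref{eq:Ewald} prove the claim.

Now let $\xi$ increase to the indicator of a ball, so that the ratio in \eqref{eq:window} tends to one. Since $1+tZ\geq1-t$, Taylor's formula gives
\[
 \E(1+tZ(0))^{4/3}\leq1+\frac{2t^2}{9(1-t)^{2/3}}\,\E Z(0)^2,\qquad
 \E Z(0)^2=\frac1{(2\pi)^3}\int|\widehat\nu|^2\diff S.
\]
This proves \eqref{eq:conditional}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose $\cLO=\cUEG$. Taking $t=0$ in \eqref{eq:conditional} gives $e\geq-\cLO$. By Lemma~\ref{lem:exists}, ground states exist and have energy $-\cLO$.

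Let $\kappa<k_*$. Choose a smooth radial $\psi\geq0$ that is positive exactly on $\{|k|<\kappa/2\}$, and let $\nu$ be the normalized square of its inverse Fourier transform. Then $\widehat\nu$ is a multiple of $\psi*\psi$, so it is positive on $\{|k|<\kappa\}$ and zero elsewhere. Since $4\pi/k_*^2=4\cLO/9$, the bracket in \eqref{eq:conditional} is positive on this ball for small $t>0$. For a ground state, the left side of \eqref{eq:conditional} is zero. Hence $S(\{|k|<\kappa\})=0$. Let $\kappa\uparrow k_*$. The numerical bound on $k_*$ follows from \eqref{eq:known}.
\end{proof}

\section{Proof of the main theorem and consequences}\label{sec:end}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the cubes, the probability $(p_I)$, and $\eta_0$ from Lemmas~\ref{lem:cubes} and~\ref{lem:trial}. Apply Proposition~\ref{prop:shell}, and let $\Psi=\Psi_\phi$ have density $\rho_*$. By Proposition~\ref{prop:stable}, $\rho_*$ is a regular Kohn--Sham density and $\Psi$ attains $F_0[\rho_*]$. Lemmas~\ref{lem:limit} and~\ref{lem:trial} give
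\begin{equation}\label{eq:center}
 \Ex[\rho_*]\leq\Eind[\Psi]<-(\Lambda_N-\delta)\Lcal(\rho_*).
\end{equation}
If \eqref{eq:main} failed along a sequence $\rho_j=(1+h_j)\rho_*$ with $\norm{h_j}_{W^{1,\infty}}\to0$, then $\Lcal(\rho_j)\to\Lcal(\rho_*)$, and Proposition~\ref{prop:stable} would contradict \eqref{eq:center}. This gives $\eta$.

Since $\Lambda_N\uparrow\cLO$, the supremum over regular Kohn--Sham densities is at least $\cLO$. By Lemma~\ref{lem:limit}, the supremum over all densities is at most $\cLO$. This proves \eqref{eq:sharp}. The state in \eqref{eq:center} is pure, so the same two bounds hold for the pure-state functional.
\end{proof}

\subsection{Consequences and outlook}

For $q=2$, all the minimizers of $F_0$ used above have equal spin densities. The theorem therefore holds equally for the spin-density functional at $\rho_\uparrow=\rho_\downarrow$.

Relative to the local-density exchange energy $-\frac34(3/\pi)^{1/3}\Lcal(\rho)$, the optimal enhancement of $\Ex$ lies between $1.955$ and $1.965$, by \eqref{eq:known}. This exceeds both the value $1.174$ imposed in SCAN and the value $1.804$ imposed in PBE \cite{PBE}.

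The conclusion does not depend on how the energy of a degenerate system is divided between exchange and correlation. By the monotonicity in Lemma~\ref{lem:limit}, the densities of Theorem~\ref{thm:main} satisfy
\[
 \Exc[\rho_\lambda]<-(\Lambda_N-\delta)\Lcal(\rho_\lambda)\qquad\text{for every }\lambda>0.
\]
Suppose $\Exc=\widetilde E_{\mathrm x}+\widetilde E_{\mathrm c}$, where $\widetilde E_{\mathrm c}[\rho_\lambda]=o(\lambda)$ as $\lambda\to\infty$ and $\widetilde E_{\mathrm x}\geq-C\Lcal$. Then $C\geq\cLO$. Thus the tight exchange bound and a bounded high-density limit of the correlation energy, both of which are imposed in SCAN, cannot hold together for all densities. This is a statement about the exact functional. Our densities are nearly split into cells by deep valleys, and we make no claim about the accuracy of SCAN for ordinary matter.

Two problems remain open. The first is whether $\Lambda_1$ is optimal for Slater determinants. By \cite{Li26}, it is within $2.3\times10^{-5}$ of the optimal constant. The second is whether $\cLO=\cUEG$. By Theorem~\ref{thm:gap}, a proof would show that all stationary jellium ground states are stealthy, and hence that they are maximally rigid and have bounded holes \cite{GL18}. Conversely, a single ground state with diffuse scattering or a Bragg peak in $\{|k|<4.41\}$ would disprove the conjecture.

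\appendix
\section{Continuity with respect to the weight}\label{app}

\begin{lemma}[Continuity]\label{lem:continuity}
Fix $\eps$ so small that the two parts of the spectrum in Lemma~\ref{lem:graph} are disjoint, and let $\omega$ be given by \eqref{eq:weight}. There exists $\vartheta_0>0$ such that, for $(b,\vartheta)\in\Bcal\times[0,\vartheta_0]$, the lowest $M+1$ eigenvalues of $H_\omega$ are separated from the rest of its spectrum. On this parameter set, $f_i=\Pi\chi_i\in\Vcal$, $\sqrt\omega f_i\in L^2\cap L^{8/3}$, and $\form(f_i,f_j)$ are uniformly continuous.
\end{lemma}

\begin{proof}
We first show that $R_\omega:=(1+H_\omega)^{-1}$ is norm continuous in the parameters, as an operator from $\Hcal$ to $\Vcal$. Along a convergent sequence of parameters, the weights $\omega_n$ are uniformly comparable to $g$, agree with $\omega$ outside a fixed ball $B$, and converge to $\omega$ boundedly and in measure.

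Let $\norm{\Phi_n}_\Hcal\leq1$, and set $z_n:=R_\omega\Phi_n$ and $y_n:=R_{\omega_n}\Phi_n-z_n$. Subtracting the two weak equations gives
\[
 \int\omega_n(|\nabla y_n|^2+y_n^2)=\int_B(\omega-\omega_n)\bigl(\nabla z_n\cdot\nabla y_n+(z_n-\Phi_n)y_n\bigr).
\]
By the H\"older and Sobolev inequalities,
\begin{equation}\label{eq:resolvent}
 \norm{y_n}_\Vcal\leq C\norm{(\omega-\omega_n)\nabla z_n}_{L^2(B)}+C\norm{\omega-\omega_n}_{L^3(B)}.
\end{equation}
The sequence $z_n$ is bounded in $\Vcal$, and hence precompact in $L^2(2B)$. Testing the equation for $z_n-z_m$ against $z_n-z_m$ times the square of a cutoff gives
\[
 \int_B|\nabla(z_n-z_m)|^2\leq C\norm{z_n-z_m}_{L^2(2B)}.
\]
Thus $\nabla z_n$ is precompact in $L^2(B)$, and the right side of \eqref{eq:resolvent} tends to zero. This proves norm continuity.

Choose a circle $\mathcal C\subset\mathbb C$ that encloses $[(1+C\eps)^{-1},1]$ and leaves $[0,(1+c)^{-1}]$ outside, with the constants of Lemma~\ref{lem:graph}. At $\vartheta=0$, it avoids the spectrum of $R_\omega$ for every $b$. By norm continuity and compactness of $\Bcal$, it continues to do so for $\vartheta\leq\vartheta_0$. The projection
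\[
 \Pi=R_\omega\,\frac1{2\pi i}\oint_{\mathcal C}\zeta^{-1}(\zeta-R_\omega)^{-1}\diff\zeta
\]
is then norm continuous from $\Hcal$ to $\Vcal$, and its rank remains $M+1$. The spectrum of $R_\omega$ lies in $[0,1]$, so $\Pi$ corresponds to the bottom of the spectrum of $H_\omega$.

Hence $f_i$ is continuous in $\Vcal$. The other two quantities are continuous because $\sqrt gf_i$ is continuous in $H^1$ and $\omega_n/g\to\omega/g$ boundedly and in measure. Uniformity follows from compactness of the parameter set.
\end{proof}

\end{document}
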